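# Failure of Interpolation for Full Intuitionistic and Bi-Intuitionistic Linear Logic via Symmetric Kripke Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that full intuitionistic linear logic (FILL) and bi-intuitionistic linear logic (BiILL) lack Craig interpolation, although both have cut-free nested sequent calculi. This settles a problem left open by Lyon, Tiu, Goré and Clouston. Deductive interpolation and the projective Beth property fail too. None of the three can be restored by adding automorphism-invariant connectives of bounded arity, even infinitely many. We also classify two families of structural extensions of BiILL. Rules that rearrange nested sequents restore interpolation exactly when they make the logic classical. Weakening and contraction restore it exactly when they turn the logic into bi-intuitionistic logic.

**Keywords:** Beth definability, Bi-intuitionistic linear logic, Interpolation, Nested sequents, Structural rules

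## 1 Introduction

A logic has Craig interpolation if every provable implication A ⇒ B factors as A ⇒ C and C ⇒ B, where C uses only variables common to A and B. The property underlies modular reasoning and the passage from implicit to explicit definitions.

A cut-free Gentzen calculus usually yields interpolants by Maehara's method. For logics that need richer sequents, the connection is less clear. Lyon, Tiu, Goré and Clouston [17] established it for the nested sequent calculi of tense logics and bi-intuitionistic logic. They proposed to prove interpolation for BiILL next, and conjectured that their method extends to the linear setting.

The logic FILL of Hyland and de Paiva [14] is multiplicative intuitionistic linear logic with a par. BiILL adds an exclusion connective. Both logics are NP-complete and have cut-free nested calculi with the subformula property [7]. The classical counterpart of BiILL has interpolation [20], and so does its non-linear counterpart [16, 17]. We prove the following.

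1. **FILL and BiILL lack Craig interpolation.** A short sequent with two shared variables is a counterexample (Thm. 5).
2. **New connectives of bounded arity do not help.** Craig interpolation, deductive interpolation and the projective Beth property fail in every extension of bounded arity that has a sound, automorphism-invariant interpretation in one fixed algebra (Thm. 11). This covers the additives and exponentials. BiILL also lacks the ordinary Beth property (Thm. 13).
3. **Rearrangement, weakening and contraction help only by collapsing the logic.** A set of one-premise rules that neither copy nor discard formulae restores interpolation exactly when it yields classical linear logic (Thm. 17). A set of weakening and n-contraction axioms restores it exactly when it yields bi-intuitionistic logic (Thm. 19).

**Related work.** Sufficient conditions for interpolation in display calculi are given by Brotherston and Goré [4] and by De Domenico et al. [8]. Our results place BiILL beyond every such condition. Proof nets and dependency calculi for our logics are studied in [1, 3].

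Craig interpolation is known to fail for relevant logics [21] and for many axiomatic extensions of linear logic [11]. Amalgamation fails for residuated lattices, including the distributive commutative integral ones [15]. The result closest in spirit is the failure of interpolation for intuitionistic logic with constant domains [18], whose characteristic axiom resembles linear distributivity.

We borrow three ideas. Many-valued Kripke models appear in substructural logic as poset products [10], although we allow all monotone valuations. Hella [13] and Caicedo [6] showed in abstract model theory that whole families of quantifiers can fail to secure definability properties. Our parity construction adapts the gadget of Cai, Fürer and Immerman [5].

**Outline of the paper.** Sec. 2 explains the obstruction. Sec. 3 proves the negative results, and Sec. 4 treats structural rules. Sec. 5 lists what remains open. Routine verifications and three proofs are in the appendices.

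## 2 Overview of our approach

**Eliminating a label.** In [17], an interpolant is a conjunction of clauses over labelled formulae. To eliminate a fresh label y, one collects the y-formulae of each clause and places them under a modality. Linear logic has no conjunctive normal form, so formulae with different labels may be inseparable.

For example, let

A₀ = (p ⅋ r) ⊗ ((q ⅋ r) ⊸ q),

B₀ = (p ⊸ (s ⅋ t)) ⊸ (s ⅋ ((t ⊸ q) ⊸ q)).

The natural interpolant for A₀ ⇒ B₀ says, at a world x, that (p(x) ⊸ q(y)) ⊸ q(y) holds for all y ≥ x. Both A₀ and B₀ use a private variable to carry p(x) forward to y. We show by counting that no formula in p and q alone can do so.

**Hiding a parity.** One new connective would dispose of this example. To defeat all connectives of arity at most k, we label two layers of worlds with m-tuples, where m > 2k. Using private variables, the antecedent says that the lower tuples are odd and the upper tuples are even. The succedent says that the layers have no tuple in common. By symmetry, a formula in the shared variables depends on only one coordinate in each layer. A k-ary connective therefore sees at most 2k coordinates, which carry no information about parity.

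**A note on notation.** We write ≺ for exclusion and a^⊥ for a ⊸ ⊥. The least and greatest elements of a complete lattice are lo and hi. They need not equal the units ⊥ and I.

## 3 Interpolation for FILL and BiILL

**Definition 1.** A *FILL-algebra* is a poset with two monotone commutative monoid structures (⊗, I) and (⅋, ⊥), and an operation ⊸, such that

a ⊗ b ≤ c iff a ≤ b ⊸ c,  and  a ⊗ (b ⅋ c) ≤ (a ⊗ b) ⅋ c.

The last inequality is *linear distributivity*. A *BiILL-algebra* also has an operation ≺ such that a ≺ b ≤ c iff a ≤ b ⅋ c. It is *classical* if a^⊥⊥ = a and a ⅋ b = (a^⊥ ⊗ b^⊥)^⊥. In that case a ⊸ b = a^⊥ ⅋ b and a ≺ b = a ⊗ b^⊥.

A sequent A ⇒ B is *true* under a valuation if the value of A is below that of B. FILL and BiILL are the resulting consequence relations between sequents. Their theorems are the usual ones, since these algebras are the poset reflections of the categories used in [7].

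A *logic* is a substitution-invariant consequence relation ⊢ between sequents that extends FILL, possibly in a larger language. It has *arity k* if no connective has more than k arguments.

**Definition 2.** A logic has

- *Craig interpolation* if, for every theorem A ⇒ B, there is a C in the common variables such that A ⇒ C and C ⇒ B are theorems;
- *deductive interpolation* if, whenever Σ ⊢ S, there is a set Π of sequents in the common variables such that Σ ⊢ Π and Π ⊢ S;
- the *projective Beth property* if, whenever Σ is finite and Σ(**p**, **h**, z) ∪ Σ(**p**, **h**′, z′) ⊢ z ⇒ z′, there is a C(**p**) such that Σ ⊢ z ⇒ C and Σ ⊢ C ⇒ z.

We call these *the three properties*. The *Beth property* is the case of the last one in which the list **h** is empty.

**Definition 3.** Let G be a complete BiILL-algebra and P a poset. Then G^P consists of the monotone maps P → G. The order, ⊗, ⅋ and the units are pointwise, and

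(f ⊸ g)(w) = ⋀_{w′ ≥ w} (f(w′) ⊸ g(w′)),

(f ≺ g)(w) = ⋁_{w′ ≤ w} (f(w′) ≺ g(w′)).

Thus f ⊸ g is the greatest monotone map below the pointwise implication, and dually for ≺. Hence G^P is a complete BiILL-algebra. It satisfies every inequality in ⊗, ⅋, I, ⊥ that G satisfies.

We use three chains on the set ℝ ∪ {⊥, ε, κ, I}. In each, a ↦ a^⊥ negates real numbers, swaps I with ⊥, and swaps ε with κ. The unit of ⊗ is I, and the other products are as follows.

| Algebra | Order | a ⊗ b for a, b ≠ I |
|---|---|---|
| G_w | ⊥ < ε < ℝ < κ < I | ⊥ if a ≤ b^⊥, else ε |
| G_n | ⊥ < ε < ℝ < κ < I | ⊥ if a ≤ b^⊥, else min(a, b) |
| G_c | κ < I < ℝ < ⊥ < ε | κ if κ ∈ {a, b}; otherwise ⊥ if a ≤ b^⊥, else ε |

The product of G_n is the nilpotent minimum [9]. The next lemma is verified in App. A.

**Lemma 4.** Each of these is a complete classical algebra with the following properties.

1. a ≱ I iff a ≤ κ. Dually, a ≰ ⊥ iff a ≥ ε.
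2. κ ⊗ a ≤ κ ≤ κ ⅋ a for all a, and ε ⅋ κ = κ ⊸ κ = hi.
3. Every increasing bijection of ℝ that commutes with negation, extended by the identity, is an automorphism.

**Theorem 5.** The sequent A₀ ⇒ B₀ is a theorem of FILL and has no interpolant in FILL or in BiILL.

*Proof.* Put F = (q ⅋ r) ⊸ q. Linear distributivity gives

(p ⅋ r) ⊗ (p ⊸ (s ⅋ t)) ≤ s ⅋ t ⅋ r  and  F ⊗ (t ⅋ r) ⊗ (t ⊸ q) ≤ q.

Hence

A₀ ⊗ (p ⊸ (s ⅋ t)) ≤ s ⅋ (F ⊗ (t ⅋ r)) ≤ s ⅋ ((t ⊸ q) ⊸ q),

which proves the sequent.

Suppose C(p, q) is an interpolant. For J ⊆ {1, …, n}, take worlds x₁, …, xₙ and y_j (j ∈ J). The only strict inequalities are x_i < y_j, for all i and j. Take values in G_w, with

p(x_i) = i,  p(y_j) = I,  q(x_i) = 0,  q(y_j) = j.

For reals a and b, the value a ⅋ b is I if a + b ≥ 0 and κ otherwise. Also κ ⊸ a = κ. Now fix i.

If i ∉ J, let r be constantly −i. Then (p ⅋ r)(x_i) = I. At a world above or equal to x_i where q has value j, the pointwise value of (q ⅋ r) ⊸ q is j if j > i, and κ if j < i. So C(x_i) ≥ A₀(x_i) > i.

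If i ∈ J, let t be constantly i. Let s be ⊥ on the lower worlds and I on the upper worlds. Then (p ⊸ (s ⅋ t))(x_i) = I and (t ⊸ q)(y_i) = I. So C(x_i) ≤ B₀(x_i) ≤ q(y_i) = i.

The values C(x₁), …, C(xₙ) therefore determine J. For each subformula D ⊸ E of C, record the element ⋀_{j∈J} (D(y_j) ⊸ E(y_j)). By induction on subformulae, this record and i determine C(x_i). Exclusion needs no record, because x_i is minimal. All values lie in the subalgebra {−n, …, n} ∪ {⊥, ε, κ, I}. Hence 2ⁿ ≤ (2n + 5)^{|C|} for every n, which is false. ∎

We now turn to arbitrary connectives.

**Definition 6.** An operation on a BiILL-algebra is *invariant* if it commutes with every automorphism. The algebra *supports* a logic if the connectives outside the language of BiILL can be interpreted by invariant operations so that ⊢ preserves truth under every valuation.

The new operations need not be monotone. Invariance is automatic for connectives that exist in the algebra and are uniquely determined by their rules, as Belnap [2] requires. Indeed, conjugating an interpretation by an automorphism gives another interpretation.

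**The models.** Fix k ≥ 2 and m > 2k. Let P be the bounded lattice with five *levels*

w₀ < X < w₁ < Y < w₂,

where X and Y are countably infinite antichains and the w_i are single worlds. Let G be a complete BiILL-chain on ℝ ∪ {⊥, ε, κ, I}, ordered in one of the two ways above and satisfying Lem. 4(3).

Put Q_i = ℚ ∩ (i, i + 1) and Q = Q₁ × ⋯ × Q_m. Let H_i be the group of increasing bijections of ℝ that commute with negation, map ℚ onto ℚ, and are the identity outside ±(i, i + 1). Then H = H₁ × ⋯ × H_m acts on G by automorphisms, and on Q coordinatewise. We use two facts.

- **(H1)** H_i is transitive on Q_i, by piecewise linear maps, and is trivial on Q_j for j ≠ i.
- **(H2)** Each element of G is moved by at most one of the groups H_i.

A *labelling* is a map ℓ : X ∪ Y → Q. It is *rich* if, for every J ⊊ {1, …, m} and ξ ∈ Q, infinitely many worlds in each of X and Y have labels that agree with ξ on J. A labelling gives values to variables u_i^± and v_i^±:

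| | w₀ | x ∈ X | w₁ | y ∈ Y | w₂ |
|---|---|---|---|---|---|
| u_i^± | lo | ±ℓ(x)_i | hi | hi | hi |
| v_i^± | lo | lo | lo | ±ℓ(y)_i | hi |

A *guard* is a variable whose value is a fixed monotone map, independent of ℓ, that is constant on each level and avoids ℝ. The u's, the v's and the guards are the *visible* variables. We write ⟦C⟧_ℓ for the value of C in G^P.

**Lemma 7 (Symmetry).** Let C be built from visible variables by invariant operations of arity at most k. Let ℓ and ℓ′ be rich, let γ ∈ H, and let w and w′ lie on the same level. If ℓ′(w′) = γℓ(w), then

⟦C⟧_ℓ′(w′) = γ⟦C⟧_ℓ(w).  (∗)

On the three singleton levels, conditions on labels are regarded as vacuous.

*Proof.* Call C *J-determined* if (∗) holds, for all such ℓ, ℓ′, γ, w, w′, as soon as ℓ′(w′) and γℓ(w) agree on J. Enlarging J preserves this property. We show by induction that C is J-determined for some J with |J| ≤ 2.

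Guards are ∅-determined, and u_i^± and v_i^± are {i}-determined.

Let C = F(C₁, …, Cₙ) with n ≤ k. By induction, all the C_j are J-determined for a single J with |J| ≤ 2k < m. Suppose that ℓ′(w′) and γℓ(w) agree on J. After projection to J, all fibres of γℓ and ℓ′ in X and in Y are countably infinite. So there is a level-preserving permutation π of P such that π(w) = w′, and ℓ′(πx) agrees with γℓ(x) on J for every x ∈ X ∪ Y.

The map Φ(f) = γ ∘ f ∘ π⁻¹ is an automorphism of G^P. It sends each ⟦C_j⟧_ℓ to ⟦C_j⟧_ℓ′. By invariance, it sends ⟦C⟧_ℓ to ⟦C⟧_ℓ′. Evaluating at w′ gives (∗). Thus C is J-determined.

It remains to shrink J. By (H1), the values of C on X, over all rich labellings, lie in one H-orbit. By (H2), there is an i such that every H_j with j ≠ i fixes this orbit pointwise.

Suppose w, w′ ∈ X, and ℓ′(w′) agrees with γℓ(w) at coordinate i. By (H1), there is δ ∈ ∏_{j≠i} H_j with ℓ′(w′) = δγℓ(w). Then

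⟦C⟧_ℓ′(w′) = δγ⟦C⟧_ℓ(w) = γ⟦C⟧_ℓ(w).

The same argument gives a coordinate i′ for Y. Hence C is {i, i′}-determined. ∎

Fix reals ρ_i ∈ (i, i + 1). The *sign* of ξ ∈ Q at i is + if ξ_i ≥ ρ_i, and − otherwise. A point or a sign vector is *odd* or *even* according to its number of minus signs. Fix an even point ζ and two labellings:

- ℓ maps X bijectively onto the odd points, and Y bijectively onto the even points.
- ℓ* maps X bijectively onto the odd points together with ζ, and agrees with ℓ on Y.

Both are rich, since one free coordinate can adjust the parity in infinitely many ways. Let x₀ ∈ X and y₀ ∈ Y be the worlds that ℓ* labels with ζ.

Under both labellings, the *hidden* variables r_i^± and t_i^± have the constant values ∓ρ_i and ±ζ_i respectively. Let z* ∈ G^P equal κ at w₀ and x₀, and hi elsewhere.

Call A ⇒ B *critical* if A contains only visible variables and r's, B contains only visible variables and t's, and

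⟦A⟧_ℓ = hi,  ⟦A⟧_ℓ* = ⟦B⟧_ℓ* = z*.

**Lemma 8 (Obstruction).** A logic of arity k that is supported by G^P and proves a critical sequent has none of the three properties.

*Proof.* A sequent in the visible variables is true under ℓ iff it is true under ℓ*. To see this, choose for each world w some γ with ℓ*(w) = γℓ(w), and apply Lem. 7 to both sides of the sequent.

We have I ⇒ A ⊢ I ⇒ B. A deductive interpolant Π would be true under ℓ, and hence under ℓ*. Then I ≤ ⟦B⟧_ℓ*(x₀) = κ, a contradiction. A Craig interpolant C would give the deductive interpolant {I ⇒ C}, so there is none.

Finally, let Σ = {z ⇒ A, B ⇒ z}, with the hidden variables as **h**. Two copies of Σ yield z ⇒ A(r) ⇒ B(t′) ⇒ z′. Moreover, Σ is true under ℓ* when z has the value z*. An explicit definition C would thus have value κ at x₀ and hi at the other worlds of X. By Lem. 7, these values would lie in one H-orbit. But they are distinct fixed points of H. ∎

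We construct a critical sequent using the following guards.

| | w₀ | X | w₁ | Y | w₂ |
|---|---|---|---|---|---|
| p | lo | I | I | I | I |
| q | κ | κ | κ | κ | hi |
| s | ⊥ | ⊥ | hi | hi | hi |

Two more guards, e and ē, are constantly ε and κ. With σ ranging over sign vectors, put

T_i^+ = u_i^+ ⅋ r_i^+,  T_i^− = (u_i^− ⊗ r_i^−) ⅋ ē,

K(u) = ē ⅋ ⅋_{σ odd} (e ⊗ T₁^{σ₁} ⊗ ⋯ ⊗ T_m^{σ_m}).

Obtain K(t) and K(v) by replacing each u by the corresponding t or v. List the occurrences of u's in K(u), with repetitions, as u_(1), …, u_(N). Let s^N be the par of N copies of s. Define

U = ⊗_j (u_(j) ⊸ (s ⅋ t_(j))),  V = ⊗_j (t_(j) ⊸ v_(j)),

A = (p ⊸ K(u)) ⊗ (K(v) ⊸ q),

B = (p ⊗ U) ⊸ (s^N ⅋ (V ⊸ q)).

**Lemma 9 (Transfer).** A ⇒ B is a theorem of FILL.

*Proof.* For a one-hole context D built from ⊗ and ⅋, we have

a ⊗ D[b] ≤ D[a ⊗ b]  and  D[a ⅋ b] ≤ a ⅋ D[b].

Both follow by induction on D, using associativity at one kind of node and linear distributivity at the other. Applying them at each of the N occurrences gives

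U ⊗ K(u) ≤ s^N ⅋ K(t)  and  V ⊗ K(t) ≤ K(v).

With F = K(v) ⊸ q, it follows that

A ⊗ p ⊗ U ≤ F ⊗ (s^N ⅋ K(t)) ≤ s^N ⅋ (F ⊗ K(t)) ≤ s^N ⅋ (V ⊸ q). ∎

**Lemma 10 (Parity).** If G is G_w, G_n or G_c, then A ⇒ B is critical.

*Proof.* Evaluate K(u) at a world of X with label ξ. We have T_i^+ ≥ I iff ξ_i ≥ ρ_i. By Lem. 4(1),

T_i^− ≥ I  iff  (−ξ_i) ⊗ ρ_i ≥ ε  iff  (−ξ_i) ⊗ ρ_i ≰ ⊥  iff  ξ_i ≱ ρ_i.

If σ is the sign vector of ξ, the term of K indexed by σ is therefore at least ε. Otherwise one of its tests is at most κ, and the term is at most ε ⊗ κ ≤ ⊥ by Lem. 4(2). Since hi ⅋ a = hi, Lem. 4(2) now shows that K(u) has value hi if ξ is odd and κ if ξ is even. The same computation applies to K(v) on Y.

Under both labellings, K(v) is κ on Y, and hence at most κ below Y. So K(v) ⊸ q is constantly hi. By monotonicity, K(u) is hi from w₁ upwards. So p ⊸ K(u) is hi under ℓ and z* under ℓ*. Since hi ⊗ hi = hi and κ ⊗ hi = κ, the same holds for A.

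Under ℓ*, each u_(j) equals t_(j) at x₀, and s is hi strictly above x₀. Thus U(x₀) ≥ I. Similarly, V(y₀) ≥ I. Since p(x₀) = I and s(x₀) = ⊥,

⟦B⟧_ℓ*(x₀) ≤ (V ⊸ q)(x₀) ≤ q(y₀) = κ.

Hence ⟦B⟧_ℓ* ≤ z*. Lem. 9 gives the converse inequality. ∎

The algebra G^P does not depend on k. Lemmas 8–10 therefore give the main theorem.

**Theorem 11.** Let L be a logic of bounded arity supported by G_w^P, G_n^P or G_c^P. Then L lacks Craig interpolation, deductive interpolation and the projective Beth property.

**Corollary 12.** FILL and BiILL lack all three properties, with or without additives, exponentials or mix.

*Proof.* Use G_w^P, which satisfies the mix axiom ⊥ ⇒ I. Interpret the additives by the lattice operations and bounds. Let !a be the greatest ⊗-idempotent below a, and define ?a dually. These operations are invariant. Pointwise, ! sends I to I and all other values to ⊥, so the exponential rules hold. ∎

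The bound on arity cannot be dropped. Add a connective for every operation definable by propositional quantifiers, and take the logic of all complete BiILL-algebras. Existentially quantifying the private variables of A then gives an interpolant for any theorem A ⇒ B.

Two refinements are proved in App. B. The second shows that, for interpolation, new connectives need an invariant meaning only on finite algebras.

**Theorem 13.** Every extension of BiILL of bounded arity that is supported by G_w^P lacks the Beth property.

**Proposition 14.** For every k there is a finite BiILL-algebra such that no logic of arity k supported by it has Craig or deductive interpolation.

## 4 Interpolation for Structural Extensions

As in [17], we write a nested sequent as ℛ, Γ ⇒ Δ. Here ℛ is a set of edges Rxy forming a finite oriented tree, and Γ and Δ are multisets of labelled formulae.

Choose a root. Recursively, define two formulae for each label x:

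- L_x is the tensor of the left formulae at x and of L_y ≺ M_y for each child y with Ryx.
- M_x is the par of the right formulae at x and of L_y ⊸ M_y for each child y with Rxy.

The nested sequent means L_x ⇒ M_x, where x is the root. Its truth does not depend on the root, because

a ≤ b ⅋ (a′ ⊸ b′)  iff  (a ≺ b) ⊗ a′ ≤ b′.

A *rearrangement* is a one-premise rule between nested sequents whose formulae are schematic letters. Each letter occurs exactly once in the premise and exactly once in the conclusion, on the same side. The two trees may be unrelated. These are the linear one-premise structural rules in the display language of [7].

A rearrangement is *tame* if, whenever a directed path leads from a left letter to a right letter in the premise, one also does so in the conclusion. Empty paths are allowed. This condition resembles the dependency relations of [3].

Tame rules can add theorems. For example, the rule from (x:A, x:B ⇒ ) to (Rxy, Rxz, y:A, z:B ⇒ ) is tame and yields the weak excluded middle.

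**Lemma 15.** If G is complete and classical, every tame rearrangement preserves truth in G^P.

*Proof.* A *placement* of a tree is a map h from its labels to P such that Rxy implies h(x) ≤ h(y). In G, we have a ≺ b = (a ⊸ b)^⊥ = a ⊗ b^⊥, and ⊗ distributes over joins. By induction on the tree, L_x(w) ⊗ M_x(w)^⊥ is therefore the join of the elements

⊗_{y:A∈Γ} A(h(y)) ⊗ ⊗_{y:B∈Δ} B(h(y))^⊥,

where y ranges over the subtree at x, and h over its placements with h(x) = w. So a nested sequent is true iff every placement satisfies

⊗_{y:A∈Γ} A(h(y)) ≤ ⅋_{y:B∈Δ} B(h(y)).  (†)

Let h place the conclusion of a tame rule. Write h(A) for the world assigned to the label of the letter A. For a label y of the premise, let h′(y) be the join in P of the worlds h(A), over all left letters A from which a directed path leads to y in the premise.

Then h′ is a placement, and h′(A) ≥ h(A) for every left letter. Tameness gives h′(B) ≤ h(B) for every right letter. Since values are monotone, (†) for the premise at h′ implies (†) for the conclusion at h. ∎

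**Lemma 16.** A BiILL-algebra that validates a non-tame rearrangement is classical.

*Proof.* Let A and B be letters witnessing that the rule is not tame. Give both the value a. Give the other left letters the value I and the other right letters the value ⊥. Rooted at the label of A, the premise reads a ≤ a, because I ≺ ⊥ = I and I ⊸ b = b. So the conclusion is true.

Merging the endpoints of an edge preserves truth, since b ≤ c ⅋ (b′ ⊸ c′) implies b ⊗ b′ ≤ c ⅋ c′. In the conclusion, the path from A to B contains an edge pointing backwards. Merge the endpoints of all other edges of the tree. The result is Ryx, x:a ⇒ y:a, which says that I ≤ a ⅋ a^⊥.

Linear distributivity now gives

a ⊸ b ≤ (a ⊸ b) ⊗ (a ⅋ a^⊥) ≤ a^⊥ ⅋ b  and  a^⊥⊥ ≤ a^⊥⊥ ⊗ (a^⊥ ⅋ a) ≤ a.

The inequalities a^⊥ ⅋ b ≤ a ⊸ b and a ≤ a^⊥⊥ always hold. Hence a^⊥⊥ = a and (a^⊥ ⊗ b^⊥)^⊥ = a^⊥ ⊸ b = a ⅋ b. ∎

The *weakening* axioms are A ⇒ I and ⊥ ⇒ A. For n ≥ 1, *left n-contraction* is A^{⊗n} ⇒ A^{⊗(n+1)}, and *right n-contraction* is A^{⅋(n+1)} ⇒ A^{⅋n}. *Contraction* means 1-contraction.

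**Theorem 17.** Let T be any set of rearrangements. Let S be empty, a set of weakening axioms, or a set of contraction axioms. The following are equivalent for BiILL + T + S:

1. It has Craig interpolation.
2. It is classical.
3. Some rule in T is not tame.

If these conditions fail, the logic has none of the three properties.

*Proof.* If all rules in T are tame, then G_w^P or G_c^P supports the logic, by Lem. 15 and App. A. Thm. 11 then applies. This proves the final claim, and that (1) implies (3). Lem. 16 shows that (3) implies (2).

Assume (2). Classically, the meaning of a nested sequent is independent of its tree, so T is redundant. The logic is then classical multiplicative linear logic, possibly with weakening or with contraction. These logics have cut-free one-sided calculi, and Maehara's method applies [19, 20]. Axioms give a literal or a unit, the tensor rule combines interpolants by ⊗ or ⅋, and the other rules preserve the interpolant. ∎

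When weakening and contraction are combined, classical truth values become Boolean, and we need a different algebra. Let G_∨ have the order, units, ⊗ and ⊸ of G_n. Put a ⅋ b = max(a, b), and let a ≺ b be ⊥ if a ≤ b and a otherwise. This is a complete BiILL-chain, since a ⊗ c ≤ c gives linear distributivity. It satisfies Lem. 4(3).

**Lemma 18.** For every k, BiILL with both weakening axioms and right contraction proves a sequent that is critical for G_∨^P.

The proof is in App. B.

**Theorem 19.** Let S be any set of weakening and n-contraction axioms. If S contains a weakening axiom and both contractions, then BiILL + S is bi-intuitionistic logic and has all three properties. Otherwise it has none of them.

*Proof.* BiILL is self-dual: reverse all sequents, and exchange ⊗ with ⅋, I with ⊥, and A ⊸ B with B ≺ A. This duality preserves the three properties.

The two weakening axioms are equivalent. Indeed, if I is greatest, then I ≤ a ⅋ (I ≺ a) ≤ a ⅋ I, so ⊥ ≤ ⊥ ⊗ (I ⅋ a) ≤ ⊥ ⅋ a = a. The converse is dual.

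There are three negative cases.

- If S contains no weakening axiom, then G_c^P supports the logic, and Thm. 11 applies.
- If S contains neither contraction, then G_n^P supports the logic, and Thm. 11 applies.
- If S contains weakening and exactly one contraction, we may assume by duality that it is right contraction. Then G_∨^P supports the logic, and Lemmas 8 and 18 apply.

In the remaining case, ⊗ is meet and ⅋ is join, so the logic is bi-intuitionistic logic. It has Craig interpolation [16, 17].

For the other two properties, put □A = (I ≺ A) ⊸ ⊥. Consequence is finitary, and each finite Σ is equivalent to a single sequent I ⇒ D. The deduction theorem [12] states that Σ ⊢ A ⇒ B iff □ⁿD ⊗ A ⇒ B is a theorem for some n. A Craig interpolant for □ⁿD ⇒ A ⊸ B thus gives a deductive interpolant. One for □ⁿD ⊗ z ⇒ □ⁿD′ ⊸ z′ gives an explicit definition of z. ∎

The negative halves of Thms. 17 and 19 come from Lem. 8. They therefore persist in every extension of bounded arity supported by the algebra used in the proof.

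## 5 Conclusion and Future work

The interpolation theorem sought in [17] is false. For FILL and BiILL, cut-free nested calculi do not yield formula interpolants, and no finite list of invariant connectives supplies the missing ones. Among the extensions of BiILL by weakening and contraction, the bi-intuitionistic case treated in [16, 17] is the only positive one.

Three questions remain. Our proof of Thm. 13 uses exclusion, so it leaves open the ordinary Beth property for FILL. Our classifications do not cover general structural rules, such as those with several premises. Finally, we do not know whether it is decidable that a given theorem of FILL or BiILL has an interpolant.

## A The algebras of truth values

**Proof of Lemma 4.** Each order is complete, and a ↦ a^⊥ reverses it. Each product is commutative and satisfies

a ⊗ b ≤ ⊥  iff  a ≤ b^⊥.

For associativity, it suffices to consider three factors different from I.

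- In G_w, both bracketings give ⊥.
- In G_n, both give ⊥ if some pair of factors has product ⊥, and the minimum otherwise.
- In G_c, both give κ if some factor is κ, and ε otherwise.

It follows that a ⊗ b ≤ c iff a ⊗ b ⊗ c^⊥ ≤ ⊥ iff a ≤ (b ⊗ c^⊥)^⊥. So ⊗ is residuated, and hence monotone. Define ⅋ and ≺ by the classical equations. Linear distributivity follows from (b ⅋ c) ⊗ c^⊥ ≤ b.

Claims (1) and (3), and the inequality κ ⊗ a ≤ κ, can be read from the table. The rest of (2) follows by residuation. ∎

The algebras G_w and G_n satisfy weakening. In G_n we have a ⊗ a ∈ {⊥, a}, so left n-contraction holds for n ≥ 2. In G_c we have a ≤ a ⊗ a, so it holds for every n. The right-hand versions follow by the involution.

## B Proofs

**Proof of Theorem 13.** Choose ρ rational and put ζ = ρ, which is even. Let

R_i^± = (u_i^± ≺ (z ⊗ z ⊗ z)) ⊸ ⊥.

Evaluate in G_w^P under ℓ*, with z = z*. The value of z ⊗ z ⊗ z is ⊥ at w₀ and x₀, and I elsewhere. So the exclusion has value ±ρ_i at all worlds w ≥ x₀, and ⊥ elsewhere. Every world lies below w₂, so R_i^± is constantly ∓ρ_i. Thus R_i^± and R_i^± ⊸ ⊥ have exactly the values of r_i^± and t_i^±.

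Substitute these formulae for the hidden variables in Σ = {z ⇒ A, B ⇒ z}. The result contains only z and visible variables. It still defines z implicitly, by a substitution instance of Lem. 9. It is still true under ℓ* with z = z*. As in Lem. 8, no formula in the visible variables has the value z*. ∎

**Proof of Proposition 14.** Take m > 2k, with k ≥ 2. In G_w, replace ℝ by the antichain {±1, …, ±m}. This gives a finite lattice. The verification of G_w in App. A, including Lem. 4(1) and (2), does not use linearity.

Put Q_i = {i, −i} and ρ_i = i. Let H_i be generated by the automorphism that swaps i and −i. Then (H1) and (H2) hold.

Give X and Y each 2^{m−1} elements. Define ℓ as before, and let ℓ* map each of X and Y bijectively onto the even points. After projection to a proper subset J, every fibre of either labelling, in X or in Y, has 2^{m−1−|J|} elements. The proof of Lem. 7 uses richness only to obtain fibres of equal size, so it applies to these two labellings.

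The computations in Lem. 10 still give ⟦A⟧_ℓ = hi and ⟦B⟧_ℓ*(x₀) ≤ κ. These are the only facts about values used in the interpolation part of Lem. 8. ∎

**Proof of Lemma 18.** Choose every ρ_i irrational. Keep U, V and s as in Sec. 3, and use the following guards.

| | w₀ | X | w₁ | Y | w₂ |
|---|---|---|---|---|---|
| p | ⊥ | ε | ε | ε | ε |
| q | ⊥ | ⊥ | ⊥ | ⊥ | I |
| g | ⊥ | ⊥ | ⊥ | I | I |

Let σ range over the even sign vectors, and put

K_σ(u) = ⅋_i (u_i^{−σ_i} ⊗ r_i^{−σ_i}),

E = ⊗_σ (p ⊸ K_σ(u)),  F = g ⊸ ⅋_σ (K_σ(v) ⊸ q),

A′ = E ⊗ F,  B′ = (p ⊗ U) ⊸ (s ⅋ ((g ⊗ V) ⊸ q)).

*Provability.* Weakening and right contraction make ⅋ the join, so ⊗ distributes over it. Put D = E ⊗ p ⊗ U and Z = D ≺ s. Discarding unused factors, we obtain

D ≤ K_σ(u) ⊗ U ≤ s ⅋ K_σ(t)  for every σ.

Hence Z ≤ K_σ(t), and so Z ⊗ V ≤ K_σ(v), for every σ. Distributing over the join in F gives F ⊗ Z ⊗ g ⊗ V ≤ q. Therefore

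F ⊗ D ≤ F ⊗ (s ⅋ Z) ≤ s ⅋ (F ⊗ Z) ≤ s ⅋ ((g ⊗ V) ⊸ q).

This proves A′ ⇒ B′.

*Values.* For reals a and b, we have a ⊗ b ≠ ⊥ iff a + b > 0. Since each ρ_i is irrational, K_σ(u) has value ⊥ at a world of X exactly when its label has sign vector σ. Otherwise its value is at least ε. The same holds for K_σ(v) on Y.

All labels on Y are even, so F is constantly I under both labellings. Under ℓ, every factor of E is constantly I. Under ℓ*, the factor indexed by the sign vector of ζ equals z*, because ε ⊸ ⊥ = κ. The other factors remain I. Thus ⟦A′⟧_ℓ = hi and ⟦A′⟧_ℓ* = z*.

Finally, under ℓ* we have U(x₀) = V(y₀) = I. Hence ((g ⊗ V) ⊸ q)(x₀) = ⊥, and ⟦B′⟧_ℓ*(x₀) ≤ ε ⊸ ⊥ = κ. Together with provability, this gives ⟦B′⟧_ℓ* = z*. ∎
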